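\documentclass[prb,twocolumn,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Comment on supersymmetry violation and corrections to scaling in the random-field Ising model near $D=5$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

In response to the simulations of Fytas {\it et al.},\cite{fytas19,fytas17} Balog, Tarjus and Tissier\cite{comment} argue that the critical random-field Ising model (RFIM) can break the Parisi-Sourlas supersymmetry\cite{parisi79} (SUSY) in $D=5$ and still have a large correction-to-scaling exponent $\omega$. They rely on the nonperturbative functional renormalization group (NP-FRG), in which SUSY and dimensional reduction (DR) hold only above $D_{DR}\approx5.1$.\cite{tissier11,baczyk14,tarjus25} The central quantity is the eigenvalue $\lambda$ of the cusp that avalanches produce in the cumulants of the random field. According to the fullest account of this picture,\cite{balog20} one has $\lambda\simeq\lambda_\ddagger+c_+\sqrt{D-D_{DR}}$ above $D_{DR}$, with a small $\lambda_\ddagger>0$, and this eigenvalue has no effect on one-copy observables. Below $D_{DR}$ it equals $\omega$ and grows from zero as $\sqrt{D_{DR}-D}$, although the numerical solution cannot be followed up to $D_{DR}$.

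We go beyond these results on three points. 1) In the lattice RFIM, the violation of a one-copy SUSY Ward identity is given exactly by the third moment of the avalanche sizes. It is never smaller than the square of the dimensionless cusp. Whenever SUSY is restored, one therefore has $\omega\le2\lambda$. 2) In the NP-FRG the exponent $2\lambda$ does occur, so that
\begin{equation}
\omega=\min(\omega_{DR},2\lambda),\qquad D>D_{DR},
\label{above}
\end{equation}
where $\omega_{DR}$ is the DR value. 3) Just below $D_{DR}$, $\omega$ neither vanishes nor follows a square root. It is given by
\begin{equation}
\omega\simeq\frac{c_2}{2c_+}\,\frac{\lambda_\ddagger^2+c_+^2\,(D_{DR}-D)}{V}.
\label{below}
\end{equation}
All constants here belong to the SUSY fixed point. If $\Lambda(p)$ is the eigenvalue of a perturbation $|\varphi_1-\varphi_2|^p$ of the second cumulant, then $\lambda=\Lambda(1)$, $\Lambda(2)\simeq c_2\sqrt{D-D_{DR}}$, and $V=-\Lambda'(2)$ at $D_{DR}$.

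The identity and inequalities of point 1 are rigorous, and their translation into exponents uses finite-size scaling. Points 2 and 3 are derived in the truncation of Refs.~[\onlinecite{comment,balog20}], with the full field dependence retained. Equation (\ref{below}) is the leading term of a matched asymptotic expansion in $\lambda_\ddagger/V$ and $\sqrt{D_{DR}-D}$. The three points are established in turn.

\medskip
1) Take $N$ Ising spins at $T=0$, with arbitrary couplings, independent identically distributed Gaussian fields $h_x$, and energy
\begin{equation}
\mathcal E=-\sum_{x<y}J_{xy}s_xs_y-\sum_xh_xs_x-HM-\frac\kappa2M^2,
\end{equation}
where $M=\sum_xs_x$. The usual RFIM is $\kappa=0$. The parameter $\kappa$ probes the zero mode, as an infrared cutoff would.

We first derive the Ward identity. For soft spins $\phi$, the Parisi-Sourlas weight is $\exp[-Q(\bar\psi\cdot\nabla\mathcal E)]$, where the supertranslation $Q$ acts as $Q\phi=\psi$, $Q\bar\psi=\hat\phi$, $Q\psi=Q\hat\phi=0$. Let $\hat M$, $\Psi$, $\bar\Psi$ be the sums of $\hat\phi$, $\psi$, $\bar\psi$ over sites. Then $\partial_H$ inserts $\hat M$, and $\partial_\kappa$ inserts $M\hat M-\bar\Psi\Psi$. From $\langle Q(\bar\Psi M^3)\rangle=0$ we get $\langle\hat MM^3\rangle=3\langle\bar\Psi\Psi M^2\rangle$, so that $\partial_\kappa\langle M^2\rangle=\frac23\partial_H\langle M^3\rangle$. The relative violation of this identity in the true ground state is
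\begin{equation}
\mathcal W=1-\frac32\,\frac{\partial_\kappa\overline{M^2}}{\partial_H\overline{M^3}},
\label{W}
\end{equation}
where the overline is the disorder average. It involves a single copy of the system.

As $H$ increases, $M$ grows by avalanches of size $S$ and midpoint $M_c$. We write $\langle\cdots\rangle_{\rm av}$ for the mean of the sum over avalanches per unit $H$, and $m_n=\langle S^n\rangle_{\rm av}$. Thus $m_1=\partial_H\overline M$, and $m_2$ is the amplitude of the two-copy cusp:\cite{tarjus13}
\[
\overline{[M(H+\delta H)-M(H)]^2}=m_2|\delta H|+o(\delta H).
\]
We define the dimensionless cusp $\mathcal C$ and a Binder-like ratio $U$ by
\begin{equation}
\mathcal C^2=\frac{m_2^2}{4m_1\,\partial_H\overline{M^3}},\qquad
U=\frac{\partial_H\overline M\;\partial_H\overline{M^5}}{(\partial_H\overline{M^3})^2}.
\end{equation}

{\it Theorem. For all $N$, $J_{xy}$, $H$ and $\kappa$,}
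\begin{equation}
\mathcal W=\frac{m_3}{4\,\partial_H\overline{M^3}}>0,\qquad
\mathcal C^2\le\mathcal W\le(U\mathcal C^2)^{1/3}.
\label{theorem}
\end{equation}

{\it Proof.} Write $h_x=h_0+h^\perp_x$ with $h_0=N^{-1}\sum_xh_x$. The variable $h_0$ is independent of $h^\perp$ and has a Gaussian density $\rho$. At fixed $h^\perp$, the ground-state magnetization is a nondecreasing step function of $H+h_0$, which goes from $-N$ to $N$ with thresholds $H_i(\kappa)$.

For three distinct configurations $s,s',s''$, the vectors $s'-s$ and $s''-s$ are nonzero and have different supports, so they are linearly independent. Triple degeneracies therefore have codimension two in $h$. Hence, at the given $\kappa$ and for almost every $h^\perp$, exactly two ground states meet at each threshold, and the same pairs meet at nearby $\kappa$. Equating their energies gives $dH_i/d\kappa=-M_{c,i}$.

For any function $F(M)$, with jump $[F]_i$ across avalanche $i$, the average over $h_0$ is
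\[
F(-N)+\sum_i[F]_i\int_{H_i(\kappa)-H}^\infty\rho(h_0)\,dh_0 .
\]
There are at most $N$ thresholds, each continuous and piecewise linear in $\kappa$ with slope at most $N$ in modulus. This expression is thus Lipschitz in $H$ and $\kappa$ uniformly in $h^\perp$, and we may differentiate under the average over $h^\perp$:
\begin{equation}
\partial_H\overline F=\langle[F]\rangle_{\rm av},\qquad
\partial_\kappa\overline F=\langle M_c[F]\rangle_{\rm av}.
\label{flux}
\end{equation}
Here $\langle\Phi\rangle_{\rm av}=\overline{\sum_i\rho(H_i-H)\Phi_i}$, so all the $m_n$ are positive.

Since $[M^2]=2M_cS$ and $[M^3]=3M_c^2S+S^3/4$, Eq.~(\ref{flux}) gives
\[
\partial_H\overline{M^3}-\tfrac32\,\partial_\kappa\overline{M^2}=\tfrac14m_3,
\]
which is the first relation. The lower bound is the Cauchy-Schwarz inequality $m_2^2\le m_1m_3$. For the upper bound, $[M^5]=5M_c^4S+\frac52M_c^2S^3+S^5/16$ gives $m_5\le16\,\partial_H\overline{M^5}$. H\"older's inequality $m_3^3\le m_2^2m_5$ then yields $\mathcal W^3\le U\mathcal C^2$. $\square$

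The computation in Eq.~(\ref{flux}) is that of dissipation at the shocks of Burgers' equation, whose analog for pinned manifolds is well known.\cite{ledoussal} What we add is its identification as the anomaly of a SUSY Ward identity, and the consequence for $\omega$.

Consider the critical point in a periodic box of side $L$. Finite-size scaling gives $\partial_H\overline{M^3}/m_1\sim L^{D+4-\bar\eta}$ and a bounded $U$. If $m_2/m_1\sim L^{d_f}$, then
\begin{equation}
\mathcal C\sim L^{-\lambda},\qquad\lambda=\tfrac12(D+4-\bar\eta)-d_f,
\label{df}
\end{equation}
which is the relation of Ref.~[\onlinecite{tarjus13}] between $\lambda$ and the avalanche dimension. By Eq.~(\ref{theorem}), the Ward identity is asymptotically satisfied if and only if $\mathcal C\to0$. For this identity, the criterion obtained in Ref.~[\onlinecite{tarjus13}] from scaling and FRG arguments thus holds without any truncation.

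Now suppose that $\mathcal W\to0$ and that one-copy observables have relative corrections $O(L^{-\omega})$. Then $\mathcal W=O(L^{-\omega})$, whereas $\mathcal W\ge\mathcal C^2\sim L^{-2\lambda}$. Therefore
\begin{equation}
\omega\le2\lambda .
\label{bound}
\end{equation}

\medskip
2) The NP-FRG truncation\cite{tissier11} contains a potential, a field renormalization $z(\varphi)$, and the second cumulant $\delta(\varphi_1,\varphi_2)$ of the random field. With $\ell=-\ln k$ and $d_\phi=(D-4+\bar\eta)/2$, the flow of the latter has the form
\begin{align}
\partial_\ell\delta={}&-(2\eta-\bar\eta)\delta+\sum_{a=1,2}\Big[\tfrac12\partial_a(K_a\partial_a\delta)-d_\phi\varphi_a\partial_a\delta\Big]\nonumber\\
&+\partial_1\partial_2\big[\tfrac12A_{12}\delta^2+B_{12}\delta+C_{12}\big].
\label{flow}
\end{align}
In terms of the propagators $P_a$ at field $\varphi_a$ and the two-copy cutoff $\tilde R$,
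\[
(A_{12},B_{12},C_{12})=\tilde\partial_\ell\int_qP_1P_2\,(1,-\tilde R,\tfrac12\tilde R^2),
\]
where $\tilde\partial_\ell$ acts only on the cutoff functions. Also $K_a=K(\varphi_a)=A_{aa}\delta(\varphi_a,\varphi_a)+B_{aa}$. The diagonal value $A(\varphi)$ of $A_{12}$ is positive.

Set $\varphi=(\varphi_1+\varphi_2)/2$, $y=\varphi_1-\varphi_2>0$ and $\delta=\delta_0(\varphi)-v(\varphi,y)$. The cusp is $\sigma(\varphi)=\partial_yv(\varphi,0^+)$. We show in the Appendix that
\begin{align}
\partial_\ell\delta_0&=\beta_0-A\sigma^2,\label{delta0}\\
\partial_\ell v&=\mathcal L_{y\partial_y}v+\tfrac12A\,\partial_y^2(v^2)-A\sigma^2+j\,y^2 .\label{inner}
\end{align}
The first equation is exact in the truncation, and the second holds to leading order for $y,\sigma\ll1$. The operator $\mathcal L_{y\partial_y}$ is obtained by setting $p=y\partial_y$ in
\begin{align}
\mathcal L_p={}&\tfrac12K\partial_\varphi^2+\big[\tfrac12(p+2)K'-d_\phi\varphi\big]\partial_\varphi\nonumber\\
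&+\tfrac12(p+1)(p+2)E-(2\eta-\bar\eta)-p\,d_\phi .
\end{align}
The functions $\beta_0$, $j$, $K$ and $E$ of $\varphi$ involve only one-copy quantities.

At a SUSY fixed point $v\simeq g(\varphi)y^2$, with $\beta[g]\equiv\mathcal L_2g+6Ag^2+j=0$. A perturbation $y^pf(\varphi)$ evolves with the Sturm-Liouville operator
\begin{equation}
\mathcal T_p[g]=\mathcal L_p+(p+1)(p+2)Ag .
\end{equation}
Its top eigenvalue is $-\Lambda(p)$, with positive right and left eigenfunctions $f_p$ and $\tilde f_p$, normalized by $\int\tilde f_pf_p=1$. For $p=1$ this reproduces Eq.~(33) of Ref.~[\onlinecite{baczyk14}]. Above $D_{DR}$, an initial cusp decays as $\sigma\propto f_1e^{-\lambda\ell}$.\cite{baczyk14,balog20}

The flows of the potential and of $z$ depend on $\delta$ only through $\delta_0$. The one-copy sector is thus a closed system driven by the source $-A\sigma^2$ in Eq.~(\ref{delta0}). At linear order in the cusp there is no source, in agreement with Ref.~[\onlinecite{comment}]. At second order, the deviation from the fixed point contains, besides the free one-copy modes, a driven term proportional to $e^{-2\lambda\ell}$. (It carries an extra factor $\ell$ if $2\lambda$ coincides with a free eigenvalue.)

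This term cannot cancel. When $\delta_0=z$, $\bar\eta=\eta$ and $\sigma=0$, the flows of $\delta_0$ and $z$ coincide.\cite{tissier11} To first order, $w=\delta_0-z$ therefore obeys
\begin{equation}
\partial_\ell w=\mathcal Kw+(\bar\eta_k-\eta_k)\,n-A\sigma^2,
\label{ward}
\end{equation}
for some linear operator $\mathcal K$ and function $n(\varphi)$. Since $Af_1^2>0$, the quantities $w$ and $\bar\eta_k-\eta_k$ cannot both decay faster than $e^{-2\lambda\ell}$. Together they measure the violation of the superrotation Ward identity, which is the one tested in Refs.~[\onlinecite{fytas19,comment}]. The lowest irrelevant free mode has the exponent $\omega_{DR}$,\cite{balog20} and Eq.~(\ref{above}) follows.

The term $-A\sigma^2$ is the familiar source of DR breakdown at cuspy fixed points.\cite{fisher86,tissier11} Subdominant avalanche terms also appear at one loop around the Bethe solution.\cite{angelini20} Our point is that this source gives the {\it leading} correction to scaling on the SUSY side of $D_{DR}$. In $D=5.17$, Ref.~[\onlinecite{balog20}] finds $\lambda\approx0.19$, so that $\omega\approx0.38$ rather than the reported $\omega_{DR}\approx0.70$. The new term is quadratic in the initial cusp and was presumably masked in a flow of finite length. It should be sought in $\bar\eta_k-\eta_k$, which the $\omega_{DR}$ mode does not excite.

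\medskip
3) Let $g_c$ be the solution of $\beta[g]=0$ at $D_{DR}$, and write $\mathcal T_p=\mathcal T_p[g_c]$. We use three assumptions.

(i) Two solutions of $\beta[g]=0$ merge at $D_{DR}$ in an ordinary fold along $f_2$, as found numerically.\cite{baczyk14,tarjus25}

(ii) Equation (\ref{inner}) is parabolic, that is, $K>0$ and $4K(E+2Ag_c)>K'^2$.

(iii) The fixed point at $D_{DR}$ has no accidental zero mode, either in the one-copy sector or among perturbations of $v$ that are $O(y^{3/2})$.

The substitution $f\to K^{-(p+2)/2}f$ removes $p$ from the derivative terms of $\mathcal T_p$. It leaves a potential quadratic in $p$, whose leading coefficient $E/2+Ag_c-K'^2/8K$ is positive by (ii). By the variational principle, $\Lambda(p)$ is strictly concave. Since $\Lambda(1)=\lambda_\ddagger$ and $\Lambda(2)=0$, we have $V>\lambda_\ddagger$ and $\Lambda(p)>0$ for $1<p<2$.

We count $\lambda_\ddagger/V$ and $\sqrt{|D-D_{DR}|}$ as being of the same small order $\varepsilon$. At leading order $\sigma=a(\ell)f_1$, and we treat the ranges $a\ll y\ll1$ and $y\sim a$ separately.

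For $a\ll y\ll1$, put $v=y^2g$ and $s=\ln y$. Equation (\ref{inner}) becomes
\[
\partial_\ell g=\mathcal L_{2+\partial_s}g+\tfrac12A(\partial_s+3)(\partial_s+4)g^2+j .
\]
Insert $g=g_c+\alpha(s,\ell)f_2+O(\varepsilon^2)$, with $\alpha$, $\partial_s$ and $\partial_\ell$ of order $\varepsilon$. Projecting the terms of order $\varepsilon^2$ on $\tilde f_2$ gives
\begin{equation}
\partial_\ell\alpha=V\partial_s\alpha+b_2\alpha^2+\tau .
\label{transport}
\end{equation}
Here $V=\int\tilde f_2\,\partial_p\mathcal T_p|_{p=2}f_2=-\Lambda'(2)$, $b_p=6\int\tilde f_pAf_2f_p>0$, and $\tau=\tau'(D_{DR}-D)$ with $\tau'>0$ by (i). In a background $\alpha$, the cusp eigenvalue is $\lambda_\ddagger-b_1\alpha$. Above $D_{DR}$ the stable fixed point is $\alpha=-\sqrt{-\tau/b_2}$, from which we read
\begin{equation}
c_2=2\sqrt{b_2\tau'},\qquad c_+=b_1\sqrt{\tau'/b_2}.
\label{cs}
\end{equation}
Below $D_{DR}$ the stationary solution is
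\begin{equation}
\alpha_*(s)=-\sqrt{\tau/b_2}\,\cot\big[\sqrt{b_2\tau}\,(s_0-s)/V\big].
\label{profile}
\end{equation}
Because $V>0$, Eq.~(\ref{transport}) carries information from large $y$ to small $y$. The constant $s_0$, which is negligible compared with $1/\varepsilon$, is fixed by the region $y=O(1)$. By (iii), that region has no slow mode able to shift it.

For $y\sim a$, write $v=\sigma y+g_0y^2+O(y^3)$ and $\Theta=\partial_y^3v$. Equation (\ref{inner}) is equivalent to
\begin{align}
\partial_\ell\sigma&=\mathcal T_1[g_0]\,\sigma,\label{sig}\\
\partial_\ell g_0&=\beta[g_0]+2A\sigma\,\Theta|_{y=0},\label{g0}\\
\partial_\ell\Theta&=\mathcal L_{3+y\partial_y}\Theta+A(v\Theta_{yy}+5v_y\Theta_y+10v_{yy}\Theta).\label{Th}
\end{align}
The last equation has no source. The function $\Theta$ is forced only through its tail $2f_2\,\partial_s\alpha/y$ at $y\gg a$, which is of order $\varepsilon^2$. At leading order we may thus set $v=\sigma y+g_cy^2$ in Eq.~(\ref{Th}), which gives
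\[
\partial_\ell\Theta=\mathcal Q\Theta,\qquad
\mathcal Q=\mathcal T_{3+y\partial_y}+A\sigma(y\partial_y^2+5\partial_y).
\]
For $1<p\le2$, direct substitution shows that
\begin{equation}
\frac{\mathcal Q(y^{p-3}f_p)}{y^{p-3}f_p}=-\Lambda(p)-(3-p)(p+1)\frac{A\sigma}y .
\end{equation}
These functions are positive supersolutions. By the maximum principle, two solutions with the same tail approach each other at a rate of at least $\Lambda(3/2)$, which remains finite as $\varepsilon\to0$. So $\Theta$ has no slow mode and is slaved to its tail. It is regular at $y=0$ and of order $\varepsilon^2/(a+y)$. Integrating it once in $y$ gives
\begin{equation}
g_0=g_c+\alpha(\ln a,\ell)f_2+O(\varepsilon^2).
\label{match}
\end{equation}

Equation (\ref{g0}) imposes no further condition. Indeed, multiply $\mathcal Q\Theta=0$ by $\tilde f_2$ and integrate over $\varphi$ and $y$. Only boundary terms remain, and they give $2\int\tilde f_2A\sigma\,\Theta|_{y=0}=V\partial_s\alpha$. The projection of Eq.~(\ref{g0}) on $\tilde f_2$ is then just Eq.~(\ref{transport}).

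Inserting Eq.~(\ref{match}) in Eq.~(\ref{sig}) and projecting on $\tilde f_1$, we obtain the flow of the cusp,
\begin{equation}
\partial_\ell\ln a=-\lambda_\ddagger+b_1\alpha_*(\ln a)+O(\varepsilon^2).
\label{aflow}
\end{equation}
Equation (\ref{inner}) is invariant under $y\to ry$, $v\to r^2v$. The remainder therefore depends on $a$ only through $\alpha_*(\ln a)$, and its derivative with respect to $\ln a$ is $O(\varepsilon^3)$.

The cuspy fixed point is at $\alpha_*(\ln a_*)=\lambda_\ddagger/b_1$. Let $\lambda_c=\lambda_\ddagger+ic_+\sqrt{D_{DR}-D}$ be the continuation of $\lambda$ below $D_{DR}$. Equation (\ref{profile}) gives
\begin{equation}
\ln a_*\simeq-\frac{2V(\pi-\arg\lambda_c)}{c_2\sqrt{D_{DR}-D}}.
\label{astar}
\end{equation}
The cusp is exponentially small in $1/\varepsilon$. Its feedback on the region $y=O(1)$ and on the one-copy sector can therefore be neglected, which justifies holding $\alpha_*$ fixed in Eq.~(\ref{aflow}).

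Linearizing Eq.~(\ref{aflow}) and using Eq.~(\ref{transport}), we find
\begin{equation}
\omega=-b_1\alpha_*'(\ln a_*)=\frac{b_2}{b_1}\,\frac{|\lambda_c|^2}V\,[1+O(\varepsilon)].
\end{equation}
Since $b_2/b_1=c_2/2c_+$ by Eq.~(\ref{cs}), this is Eq.~(\ref{below}). It is the only small eigenvalue: a disturbance of $\alpha$ that is not sustained from large $y$ is swept into the layer in a finite time. Dilating the layer does not give a zero mode, because it would also displace the profile $\alpha_*(s)$, which is pinned at large $y$.

At $D_{DR}$, the observable exponent thus jumps from $2\lambda_\ddagger$ to the nonzero value $c_2\lambda_\ddagger^2/(2c_+V)$, and it then rises linearly. On the low-$D$ side this correction reaches one-copy observables only through Eq.~(\ref{delta0}). Its amplitude is proportional to $a_*^2$, as is the SUSY violation.

The expansion requires $\lambda_\ddagger\ll V$. As a rough estimate, dropping the $\varphi$ dependence of $\mathcal T_p$ gives $\lambda_\ddagger=\eta/2$ and $V=(D-4+8\eta)/12$, whence $\lambda_\ddagger/V\approx0.2$ and $V\approx0.1$. With $c_+$ of order one, Eq.~(\ref{below}) applies for $D_{DR}-D\lesssim10^{-2}$. This is the range that the numerical solution could not resolve. It does not extend to $D=5$, so we neither confirm nor contradict the value $\omega\approx0.65$ computed there.\cite{comment}

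\medskip
For $D=5$ itself, Eq.~(\ref{bound}) provides a test that is independent of the NP-FRG. Suppose that SUSY is restored and that the measured $\omega=0.66(+15/-13)$\cite{fytas17} is the true leading exponent. Then $\lambda\gtrsim0.26$, and Eq.~(\ref{df}) requires $d_f\lesssim4.22$. A cuspy fixed point has instead $d_f\approx4.48$. For comparison, the two-loop result\cite{tarjus16} $\lambda=1-\epsilon/2-5\epsilon^2/36$, with $\epsilon=6-D$, extrapolates to $2\lambda\approx0.72$, which is already below $\omega_{DR}\approx0.83$. Finally, $\mathcal W$ can be as small as $\mathcal C^2$ in Eq.~(\ref{theorem}), so checking this Ward identity to $1\%$ limits the cusp only to $10\%$. Measuring $\mathcal C(L)$ directly in ground-state simulations would be the more sensitive test.

\appendix*
\section{Expansion at small field difference}

We insert $\delta=\delta_0-v$ in Eq.~(\ref{flow}) and use $\partial_{1,2}=\frac12\partial_\varphi\pm\partial_y$. The terms without $v$ form a smooth even function of $y$, which we write $\beta_0-jy^2+O(y^4)$. The terms linear in $v$ involve $K_a$ and $K_{12}\equiv A_{12}\delta_0(\varphi)+B_{12}=K+\hat Ky^2+O(y^4)$. Up to terms smaller by a factor $y^2$,
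\begin{align*}
\tfrac12\sum_a\partial_a(K_a\partial_av)={}&Kv_{yy}+\tfrac14Kv_{\varphi\varphi}+\tfrac12K'(v_\varphi+yv_{\varphi y})\\
&+\tfrac18K''(y^2v_{yy}+4yv_y),\\
\partial_1\partial_2(K_{12}v)={}&-Kv_{yy}+\tfrac14(Kv)_{\varphi\varphi}-\hat K\partial_y^2(y^2v).
\end{align*}
The terms $Kv_{yy}$ cancel in the sum, which equals
\[
\tfrac12Kv_{\varphi\varphi}+\tfrac12K'(2+y\partial_y)v_\varphi+\tfrac12E\,\partial_y^2(y^2v),
\]
with $E=K''/4-2\hat K$. Together with the scaling terms, this is $\mathcal L_{y\partial_y}v$. The quadratic term is $\frac12\partial_1\partial_2(A_{12}v^2)\simeq-\frac12A\,\partial_y^2(v^2)$. Hence
\[
\partial_\ell\delta=\beta_0-jy^2-\mathcal L_{y\partial_y}v-\tfrac12A\,\partial_y^2(v^2)+\cdots .
\]
The omitted terms vanish as $y\to0^+$, and this limit gives Eq.~(\ref{delta0}). Subtracting the two equations gives Eq.~(\ref{inner}).

\end{document}
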